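\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\vep}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\tx}{\tilde x}
\newcommand{\tX}{\tilde X}
\newcommand{\tW}{\tilde W}
\newcommand{\tr}{\operatorname{tr}}

\title{The coupling method for Kolmogorov-Fokker-Planck equations\\
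under H\"ormander conditions of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when two copies of a degenerate diffusion, started at distance $\vep$, can be coupled without anticipation so that they meet locally, except with probability $O(\vep^\theta)$, for any prescribed $\theta<1$. The answer is a rank-one version of H\"ormander's condition. It is sufficient at every point and necessary outside a nowhere dense set. For scalar noise it coincides with H\"ormander's condition, so every such H\"ormander diffusion can be coupled locally, whatever the drift and the length of the brackets. In particular, Kendall's conjecture on iterated path and time integrals holds for one-dimensional Brownian motion. In any dimension, the condition covers linear drifts under the full H\"ormander condition and nonlinear chains of any length. With a Lyapunov function and an accessible point, the construction proves exponential contractivity in weighted total variation by coupling alone.
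\end{abstract}

\tableofcontents

\section{Introduction}

We study degenerate Fokker-Planck equations
\begin{equation}\label{FP}
\partial_t m=\cL^*m\quad\text{in }(0,\infty)\times\R^n,\qquad \cL:=V_0+\frac12\sum_{j=1}^dV_j^2,
\end{equation}
where $V_0,\dots,V_d$ are smooth vector fields. By a solution we mean the law of the diffusion
\begin{equation}\label{SDE}
dX_t=V_0(X_t)\,dt+\sum_{j=1}^dV_j(X_t)\circ dW^j_t .
\end{equation}
The model case is the kinetic operator
\begin{equation}\label{kin}
\cL=\Delta_v+H(v,y)\cdot\nabla_y-B(v,y)\cdot\nabla_v,\qquad v\in\R^d,\ y\in\R^{n-d}.
\end{equation}
The (parabolic) H\"ormander condition \cite{Ho} holds at a point if $V_1,\dots,V_d$ and their iterated brackets with $V_0,\dots,V_d$ span $\R^n$ there.

Among the approaches to the long-time behavior of \eqref{FP}, such as hypocoercivity \cite{Vi,AE} and Harris' theorem \cite{HM11}, the most elementary is coupling \cite{LR,CL}. One runs two copies of \eqref{SDE} and correlates their noises, using only the past, so that they approach each other. Such couplings are called \emph{co-adapted}. Their analytic counterpart is the doubling of variables \cite{IL,PP}. Eberle, Guillin and Zimmer \cite{EGZ} applied the method to the Langevin equation; see \cite{HL} for superlinear forces. Forcillo and Porretta \cite{FP} treated \eqref{kin} with $D_vH$ positive definite, and proved the decay of weighted H\"older seminorms of every order $\theta\in(0,1]$. Their hypothesis involves only first-order commutators, and they raise the problem of extending the method to general H\"ormander operators \cite[Introduction and Remark 2.1]{FP}.

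In probability this problem goes back to Ben Arous, Cranston and Kendall \cite{BCK}, who coupled Brownian motion together with its time integral or its L\'evy area. Later papers deal with iterated time integrals \cite{KP}, all the L\'evy areas \cite{Ke}, polynomial Stratonovich integrals in the plane \cite{BK18}, and $SU(2)$ \cite{Be}. Kendall \cite{Ke} conjectured that Brownian motion can be coupled co-adaptedly together with any finite set of its iterated path and time integrals. These constructions rely on the explicit form of the process. Other ones use the future of the paths \cite{BGM,Be2}.

Our aim is to find the bracket condition that governs the method for general vector fields. For a ball $Q$, a time $T>0$ and $x,\tx\in Q$, let
\[
p_{Q,T}(x,\tx):=\inf\,\Pb(\tau>T\wedge\tau_Q).
\]
The infimum runs over co-adapted couplings $(X,\tX)$ started at $(x,\tx)$. Here $\tau$ is the meeting time, and $\tau_Q$ is the first time one of the two processes leaves $Q$. We say that $\cL$ has the \emph{$\theta$-coupling property} at $x_0$ if, for every ball $Q\ni x_0$ and every $T>0$, there is $C$ such that
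\begin{equation}\label{Ctheta}
p_{Q,T}(x,\tx)\le C|x-\tx|^\theta\qquad\text{for all $x,\tx$ near $x_0$.}
\end{equation}
No exponent $\theta>1$ is possible, see Lemma \ref{sub}.

\begin{definition}\label{def-S}
Let $\cS$ be the smallest $C^\infty(\R^n)$-module of smooth vector fields which contains $V_i$ and $[V_i,V_j]$, for $1\le i,j\le d$, and is closed under the following rules, where $j$ ranges over $1,\dots,d$.
\begin{itemize}
\item[(R1)] If $Z\in\cS$ and $[V_j,Z]\in\cS$ for all $j$, then
\[
\cD Z:=[V_0,Z]-\frac12\sum_{j}[V_j,[V_j,Z]]\in\cS .
\]
\item[(R2)] If $Z\in\cS$ and there are a smooth field $U$ and smooth functions $c_j$ such that $[V_j,Z]-c_jU\in\cS$ for all $j$, then $[V_j,Z]\in\cS$ for all $j$.
\end{itemize}
Let $\cS_0\subset\cS$ be defined in the same way without (R2). The \emph{rank-one H\"ormander condition} holds at $x$ if $\cS(x):=\{Z(x):Z\in\cS\}=\R^n$.
\end{definition}

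Thus the brackets of $Z$ with the noise fields may be used when, modulo the directions already obtained, they are all parallel. Our main result is the following.

\begin{theorem}\label{main}
Let $V_0,\dots,V_d$ be arbitrary smooth vector fields on $\R^n$.
\begin{itemize}
\item[(i)] If $\cS(x_0)=\R^n$, then $\cL$ has the $\theta$-coupling property at $x_0$ for every $\theta\in(0,1)$. If $\cS_0(x_0)=\R^n$, this is also true for $\theta=1$.
\item[(ii)] If $\cS(x)\ne\R^n$ for all $x$ in a nonempty open set $\Omega$, then there are a ball $Q\subset\Omega$ and $\theta_0<1$ such that the $\theta$-coupling property fails at every point of $Q$, for every $\theta>\theta_0$.
\end{itemize}
Hence, outside a nowhere dense set, the $\theta$-coupling property holds for all $\theta<1$ if and only if the rank-one H\"ormander condition holds.
\end{theorem}

If $d=1$, the hypothesis of (R2) is always satisfied, with $U=[V_1,Z]$. Then $\cS$ is stable under brackets with $V_1$ and, by (R1), with $V_0$. This gives the first assertion below. The second is proved in Section \ref{examples}.

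\begin{corollary}\label{scalar}
If $\cL=V_0+\frac12V_1^2$ satisfies H\"ormander's condition at $x_0$, of any order, then it has the $\theta$-coupling property at $x_0$ for every $\theta\in(0,1)$. Moreover, Kendall's conjecture holds for one-dimensional Brownian motion.
\end{corollary}

The first assertion does not extend to $d=2$. For every $\theta>0$, there is a H\"ormander operator of kinetic type with $d=2$ which has the $\theta$-coupling property at no point (Proposition \ref{two}). On the other hand, for every $d$ the smaller module $\cS_0$ has full rank for the operators of \cite{FP} with smooth coefficients, for \eqref{kin} with linear $H$ under the full H\"ormander condition, and for nonlinear chains of any length.

For the long-time behavior, the bracket condition is needed at one point only. Let $P_t(x,\cdot)$ be the law of $X_t$ started at $x$. We call $x_*$ \emph{accessible} if, for all $x,\tx$ and every neighborhood $\cU$ of $x_*$, there is $t>0$ with $P_t(x,\cU)P_t(\tx,\cU)>0$.

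\begin{theorem}\label{long}
Assume that $\cS(x_*)=\R^n$ at an accessible point $x_*$. Assume also that there are $\vfi\in C^2(\R^n)$ and $\omega_0,k_0>0$ with
\begin{equation}\label{lyap}
\vfi\ge1,\qquad \lim_{|x|\to\infty}\vfi(x)=\infty,\qquad \cL\vfi\le-\omega_0\vfi+k_0 .
\end{equation}
Then there are $K,\omega>0$ and, for all $x,\tx$, a co-adapted coupling such that
\begin{equation}\label{decay}
\E\big[\vfi(X_t)+\vfi(\tX_t);\,X_t\ne\tX_t\big]\le Ke^{-\omega t}\big(\vfi(x)+\vfi(\tx)\big),\qquad t\ge0 .
\end{equation}
If $\theta\in(0,1)$ and $x,\tx$ range over a compact set on which $\cS$ has full rank, then the coupling can be chosen so that the left-hand side is at most $Ce^{-\omega t}|x-\tx|^\theta$ for $t\ge1$. If $\cS_0$ has full rank on that set, one can take $\theta=1$.
\end{theorem}

By duality, \eqref{decay} gives the contractivity estimate of \cite{FP} for probability solutions of \eqref{FP}:
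\begin{equation}\label{TV}
\|m_1(t)-m_2(t)\|_{TV_\vfi}\le Ke^{-\omega t}\|m_1(0)-m_2(0)\|_{TV_\vfi},\qquad \|m\|_{TV_\vfi}:=\int\vfi\,d|m| .
\end{equation}

Some comments on the scope of these results are in order. Inequality \eqref{TV} can also be derived from the theorems of H\"ormander and Harris. What is new is that a co-adapted coupling realizes it, and the proof uses no regularity theory. Unlike in \cite{FP}, the factor $|x-\tx|^\theta$ is obtained on compact sets only, since we make no uniform assumption at infinity. The couplings behind \eqref{Ctheta} depend on $T$, so the case $\theta=1$ does not conflict with the inefficiency, as $T\to\infty$, of any fixed Markovian coupling in the examples of \cite{BK16,BGM,BCS}. Finally, Theorem \ref{main}(ii) does not exclude couplings with a smaller exponent, and we do not claim that the condition on $\cS_0$ is necessary for $\theta=1$.

The proof of (i) treats the difference $\tX-X$ as a controlled variable and enlarges, step by step, the set of directions in which it can be moved almost instantly. If we move it by $\lambda Z$, wait for a short time $t$, and move it back, we are left with about $-\lambda\sum_jW^j_t[V_j,Z]$. When this term can be cancelled, the next one has mean $-\lambda t\,\cD Z$, which is rule (R1). When it is a one-dimensional Brownian motion, we stop it at the value we want, which is rule (R2). When neither rule gives anything new, a power $p<1$ of the remaining part of $\tX-X$ is almost a submartingale under every coupling. This yields (ii).

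Several ingredients are borrowed. The enlargement procedure follows the saturation method of geometric control \cite{JK,AS}. Alternating reflection and synchronous phases comes from \cite{BCK,KP}, and producing $[V_i,V_j]$ by rotations comes from \cite{Ke}. Control of the linearized flow is central in \cite{HM06}, where the controls are not adapted, and (R1) is related to the controllability criterion of \cite{BQT} for linear stochastic equations. The link between the absence of rank-one matrices and the subharmonicity of a power $p<1$ is classical for generalized Cauchy-Riemann systems \cite{SW}.

Section \ref{setting} fixes the setting. Sections \ref{suff} and \ref{nec} prove the two parts of Theorem \ref{main}. Section \ref{final} contains the proof of Theorem \ref{long} and the examples. A linearization estimate is proved in the Appendix.

\section{Setting of the problem}\label{setting}

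\subsection{Notation}

We write $DZ$ for the Jacobian matrix of a field $Z$, and $[U,Z]=DZ\,U-DU\,Z$. Vector fields and $\cL$ act entrywise on vectors and matrices. Unless stated otherwise, sums over $i,j$ run from $1$ to $d$. For a matrix $G$, we denote by $|G|$ the Hilbert-Schmidt norm and by $\|G\|$ the operator norm. Positive constants $c,C$ may change from line to line.

Let $V$ be the $n\times d$ matrix with columns $V_1,\dots,V_d$, and let $b:=V_0+\frac12\sum_jDV_j\,V_j$. The It\^o form of \eqref{SDE} is $dX=b(X)\,dt+V(X)\,dW$. We will use twice the identity
\begin{equation}\label{ident}
Db\,Z-\cL Z+\sum_jD[V_j,Z]\,V_j=-\cD Z,
\end{equation}
which is checked in the Appendix. We also recall that a standard real Brownian motion avoids a level $\ell$ up to time $t$ with probability at most $|\ell|/\sqrt t$.

\subsection{Co-adapted couplings}

\begin{definition}
A co-adapted coupling from $(x,\tx)$ is a pair of solutions $X,\tX$ of \eqref{SDE}, started at $x,\tx$ and driven by $W,\tW$, where $W$ and $\tW$ are $d$-dimensional Brownian motions for one and the same filtration. We always set $h_t:=\tX_t-X_t$.
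\end{definition}

For such a coupling, $d\langle\tW^i,W^j\rangle=\cC_{ij}\,dt$, where $\cC$ is progressively measurable and $\|\cC\|\le1$. This is the coupling matrix of the doubling variables method in \cite{FP}. The synchronous coupling is $\cC=I$. Conversely, if $O_t$ is a progressively measurable orthogonal matrix, then $\tW=\int O\,dW$ is a Brownian motion by L\'evy's theorem.

A \emph{move} from $(x,\tx)$ consists of such a process $O$, in the filtration $(\cF_t)$ of $W$, a bounded stopping time $\sigma$, and an event $A\in\cF_\sigma$. On the complement of $A$ we say that the move is \emph{lost}. All our moves are given by explicit formulas and hitting times, so they are Borel functions of their parameters. They can therefore be concatenated, by the strong Markov property of $W$. A concatenation stops, and is lost, as soon as one of its moves is lost.

\section{Short-time coupling estimates}\label{suff}

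In this section $\theta\in(0,1]$ is fixed. For a random vector $e$ attached to a move, we put
\[
[e]:=\E\big[|e|^\theta;A\big]^{1/\theta}.
\]
Then $[\,\cdot\,]^\theta$ is subadditive, and $[e]\le\E|e|$.

\subsection{Attainable directions}

\begin{definition}\label{att}
A smooth field $Z$ is \emph{attainable} if, for every compact set $K$, there is $N\ge1$ with the following property. Whenever
\[
0<\de\le\tfrac12,\qquad 0<\vep\le\de^N,\qquad x\in K,\qquad |\tx-x|\le\vep,\qquad a\in[-\vep,\vep],
\]
there are a move from $(x,\tx)$ and an $\cF_\sigma$-measurable vector $\xi$, with $\E\xi=0$ and $\E|\xi|^2\le Na^2$, such that
\begin{gather}
\sigma\le\de,\qquad |X_s-x|\vee|\tX_s-x|\le\de\quad\text{for }s\le\sigma,\label{m1}\\
\Pb(A^c)\le\de^{-N}\vep,\label{m2}\\
[\,h_\sigma-h_0-aZ(x)-\xi\,]\le\de\,\vep.\label{m3}
\end{gather}
We call $\vep$ the size and $\de$ the tolerance of the move.
\end{definition}

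\begin{remark}\label{flex}
It is enough to find $c,C,N'$ such that, for all small $t$ and $\vep\le t^{N'}$, some move satisfies \eqref{m1} and \eqref{m3} with $Ct^c$ in place of $\de$, together with $\Pb(A^c)\le Ct^{-N'}\vep$, $\E\xi=0$ and $\E|\xi|^2\le Ca^2$. Indeed, we can then take $t=\de^M$ with $M$ large. Moreover, the moves stay within distance $1$ of $K$. In estimating them, we may therefore suppose that all fields have compact support.
\end{remark}

The fluctuation $\xi$ can be averaged out.

\begin{lemma}\label{impulse}
Let $Z^1,\dots,Z^k$ be attainable and let $K$ be compact. There is $N$ such that, for $\de,\vep,x,\tx$ as in Definition \ref{att} and $|a_1|,\dots,|a_k|\le\vep$, some move satisfies \eqref{m1}, \eqref{m2} and
\begin{equation}\label{m4}
\Big[\,h_\sigma-h_0-\sum_{i=1}^ka_iZ^i(x)\Big]\le\de\,\vep .
\end{equation}
In particular, the attainable fields form a $C^\infty(\R^n)$-module.
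\end{lemma}

\begin{proof}
Let $t$ be small, $l:=\lceil1/t\rceil$ and $\de':=t^{2+2/\theta}$. For each $i$ in turn, we perform $l$ moves for $Z^i$, with coefficient $a_i/l$, size $\vep/t$ and tolerance $\de'$. We stop early, without declaring a loss, if $|h|>\vep/t$ at the end of one of them. These moves are available if $\vep\le t^{N'}$ with $N'$ large, by Definition \ref{att} applied to the closed $1$-neighborhood of $K$. The total duration and displacement are at most $kl\de'\le Ct$. The probability of a loss is at most $Ct^{-N'}\vep$, after increasing $N'$.

Let $R$ be the sum, over the moves performed, of the increment of $h$ minus the corresponding vector $a_iZ^i(x)/l$. It has three parts.
\begin{itemize}
\item The changes of base point in $Z^i$ contribute at most $Ct\vep$.
\item The vectors $\xi$, set equal to zero for moves not performed, are martingale differences. Their sum has second moment at most $C\vep^2/l$.
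\item The sum $e$ of the errors in \eqref{m3} satisfies $[e]^\theta\le kl(\de'\vep/t)^\theta\le C(t\vep)^\theta$.
\end{itemize}
Hence $[R]\le C\vep\sqrt t$. If all the moves are performed, the error in \eqref{m4} is $R$. If we stop early on $A$, then $|h_\sigma|>\vep/t$ while $|h_\sigma-R|\le C\vep$. So $|R|\ge\vep$ for small $t$, and the error is at most $|R|+C\vep\le C|R|$. We conclude as in Remark \ref{flex}. For the field $\sum_if_iZ^i$, we take $a_i=af_i(x)$, size $C\vep$, and $\xi=0$.
\end{proof}

We refer to the move of Lemma \ref{impulse} as the \emph{impulse} $\sum_ia_iZ^i$. Reflection provides the first attainable fields.

\begin{lemma}\label{reflection}
The fields $V_1,\dots,V_d$ are attainable.
\end{lemma}

\begin{proof}
Fix $i$, let $t$ be small and $\vep\le t$. We take $\tW^i=-W^i$, and $\tW^j=W^j$ for $j\ne i$. Let $\sigma_a$ be the first time at which $-2W^i=a$. Let $\sigma$ be the minimum of $\sigma_a$, $t$, and the first time at which $|X-x|\vee|\tX-\tx|=t^{1/4}$. We set $A:=\{\sigma=\sigma_a\}$ and $\xi:=0$. Since $\Pb(\sigma_a>s)\le\vep/\sqrt s$, we have $\E\sigma\le2\vep\sqrt t$. By Doob's inequality,
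\[
S:=\sup_{s\le\sigma}\big(|X_s-x|+|\tX_s-\tx|\big)\qquad\text{satisfies}\qquad\E S^2\le C\,\E\sigma\le C\vep\sqrt t .
\]
Therefore $\Pb(A^c)\le\vep/\sqrt t+\E S^2/\sqrt t\le C\vep/\sqrt t$. On $A$ we have $V(x)(\tW_\sigma-W_\sigma)=aV_i(x)$, so
\begin{align*}
h_\sigma-h_0-aV_i(x)={}&\int_0^\sigma\big(b(\tX)-b(X)\big)\,ds+\big(V(\tx)-V(x)\big)\tW_\sigma\\
&+\int_0^\sigma\big(V(\tX)-V(\tx)\big)\,d\tW-\int_0^\sigma\big(V(X)-V(x)\big)\,dW .
\end{align*}
By the Burkholder-Davis-Gundy and Cauchy-Schwarz inequalities, the $L^1$ norm of the right-hand side is at most $C(\E\sigma+\vep\sqrt t+\E[S\sqrt\sigma])\le C\vep\sqrt t$. Remark \ref{flex} applies.
\end{proof}

\subsection{Generation of the brackets}

The next lemma describes how $h$ evolves between two impulses. Its proof is in the Appendix.

\begin{lemma}\label{lin}
Let $V_0,\dots,V_d,Z$ be smooth with compact support, let $J$ be a skew-symmetric $d\times d$ matrix, and let $C_0>0$. Suppose that $t\le1$, $\vep\le t^2$, $|\lambda|\le\vep/t$ and $|r|\le C_0\vep$. Consider the coupling $\tW=e^{\lambda J}W$ with $X_0=x'$ and $h_0=r+\lambda Z(x')$. Then, for $s\le t$,
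\begin{equation}\label{expansion}
h_s=r+\lambda\Pi_s+\lambda s\,F(x')+\lambda M_s+E_s,
\end{equation}
where
\[
\Pi_s:=Z(X_s)-\sum_jW^j_s\,[V_j,Z](X_s)+\sum_j(JW_s)^j\,V_j(X_s),\qquad F:=-\cD Z+\sum_{i<j}J_{ij}[V_i,V_j],
\]
and $M$ is a martingale with $M_0=0$. With suprema over $s\le t$, and for every $q\ge2$,
\[
\big\|\sup|M_s|\big\|_{L^2}\le Ct,\qquad\big\|\sup|E_s|\big\|_{L^2}\le C\vep\sqrt t,\qquad\big\|\sup|h_s|\big\|_{L^q}\le C_q\,\vep/t .
\]
The constants depend only on the fields, $J$, $C_0$ and $q$.
\end{lemma}

\begin{proposition}\label{saturation}
Every field of $\cS_0$ is attainable. If $\theta<1$, every field of $\cS$ is attainable.
\end{proposition}

\begin{proof}
By Lemmas \ref{impulse} and \ref{reflection}, it suffices to show that the module of attainable fields contains $[V_i,V_j]$, is closed under (R1), and is closed under (R2) when $\theta<1$. We use the same cycle in the three cases.

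\medskip
\emph{The cycle.} Let $Z$ be attainable, $J$ skew-symmetric, $t$ small, $\vep\le t^{N'}$ with $N'$ large, and $|\lambda|\le\vep/t$. We start from $x\in K$ and $|h_0|\le\vep$.

\begin{enumerate}
\item We perform the impulse $\lambda Z$, with size $\vep/t$ and tolerance $t^3$. Its error $e_1$ satisfies $[e_1]\le t^2\vep$. If $|e_1|>\vep$, we stop. Otherwise $X$ is at a point $x'$ with $|x'-x|\le t^3$, and $h$ equals $r+\lambda Z(x')$, where
\[
r=h_0+e_1+\lambda\big(Z(x)-Z(x')\big),\qquad|r-h_0|\le|e_1|+Ct^2\vep,\qquad|r|\le C\vep .
\]
\item We restart the clock and $W$ from zero, keeping the notation $h_0$ for the original difference. We run the coupling of Lemma \ref{lin} up to a stopping time $s\le t$, specified below. We stop the cycle if, by then, $|X-x'|+|W|$ reaches $t^{1/4}$ or $|h|$ reaches $\vep t^{-2}$. By Markov's inequality, this interruption has probability at most $C_qt^q$ for every $q$.
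\item We perform a second impulse, specified below, with size $\vep t^{-2}$ and tolerance $t^3$. Its coefficients will be at most $C|\lambda|(1+|W_s|)\le\vep t^{-2}$. Its error $e_3$ satisfies $[e_3]\le t\vep$.
\end{enumerate}
The cycle is lost only if one of the two impulses is lost, which has probability at most $Ct^{-N'}\vep$. Its duration and displacement are at most $Ct^{1/4}$.

The early stops are harmless in \eqref{m3}, provided that $\E|\xi|^2\le C\vep^2$ and that $\xi=0$ when phase 2 is not reached. Indeed, after a stop in phase 1 the error is at most $|e_1|+C\vep/t\le C|e_1|/t$. After an interruption it is at most $C\vep t^{-2}+|\xi|$. So both events contribute at most $Ct\vep$ to $[\,\cdot\,]$, the second by the Cauchy-Schwarz inequality. It remains to examine complete cycles.

\medskip
\emph{Case 1 (the fields $[V_i,V_j]$ and rule (R1)).} Assume that $Z$ and all the $[V_j,Z]$ are attainable. We take $\lambda:=a/t$ and $s:=t$. The vector $\Pi_t$ is a combination of attainable fields evaluated at $X_t$, with coefficients known at time $t$. In phase 3 we use the impulse $-\lambda\Pi_t$. By \eqref{expansion}, the final value of $h$ is
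\[
r+aF(x')+\lambda M_t+E_t+e_3 .
\]
Let $\xi$ be the value of $\lambda M$ at the end of phase 2, whether or not it is interrupted. By optional stopping, $\E\xi=0$ and $\E|\xi|^2\le Ca^2$. The estimates above give
\[
[\,h_\sigma-h_0-aF(x)-\xi\,]\le C\vep\sqrt t .
\]
Thus $F$ is attainable. With $Z=0$ and an elementary skew-symmetric matrix $J$, we obtain $[V_i,V_j]$. With $J=0$, we obtain $-\cD Z$.

\medskip
\emph{Case 2 (rule (R2), $\theta<1$).} Assume that $Z$ and the fields $Z'_j:=[V_j,Z]-c_jU$ are attainable. We fix $i$ and prove that $c_iU$ is attainable, which implies that $[V_i,Z]$ is too. We take $J:=0$, $\lambda:=\vep t^{-3/4}$ and $\xi:=0$.

Write $(c_1(x'),\dots,c_d(x'))=\gamma\nu$, with $\gamma\ge0$ and $|\nu|=1$. Put $\ell:=-a\nu_i/\lambda$, so that $|\ell|\le t^{3/4}$. Let $s$ be the minimum of $t$ and the first time at which the Brownian motion $\beta:=\nu\cdot W$ hits $\ell$. In phase 3 we use the impulse $-\lambda Z+\lambda\sum_jW^j_sZ'_j$. By \eqref{expansion}, the final value of $h$ is
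\[
r-\lambda\sum_jW^j_s\,(c_jU)(X_s)+\lambda sF(x')+\lambda M_s+E_s+e_3 .
\]
Replacing $X_s$ by $x'$ changes the sum by at most $C\lambda t=C\vep t^{1/4}$ in $L^2$. The same bound holds for the terms with $F$, $M$ and $E$. Moreover,
\[
-\lambda\sum_jW^j_s\,(c_jU)(x')=a\,(c_iU)(x')-\lambda\gamma\,(\beta_s-\ell)\,U(x').
\]
The martingale $\beta-\ell$ keeps its sign up to time $s$, so $\E|\beta_s-\ell|=|\ell|$. Also $\Pb(\beta_s\ne\ell)\le|\ell|/\sqrt t\le t^{1/4}$. These statements hold conditionally on phase 1, and H\"older's inequality gives
\[
\E|\lambda(\beta_s-\ell)|^\theta\le\vep^\theta\,t^{(1-\theta)/4}.
\]
Altogether,
\[
[\,h_\sigma-h_0-a\,(c_iU)(x)\,]\le C\vep\big(t^{1/4}+t^{(1-\theta)/(4\theta)}\big),
\]
and Remark \ref{flex} concludes the proof.
\end{proof}

\subsection{Meeting in finite time}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Proposition \ref{saturation}, there are attainable fields $Z^1,\dots,Z^n$ which form a basis at every point of a closed ball $K\subset Q$, with center $x_0$ and radius $2r_0$. For $x\in K$, we write $-h_0=\sum_{i=1}^na_iZ^i(x)$, with $|a_i|\le C|h_0|$. We apply Lemma \ref{impulse} with size $C|h_0|$, and with a power of $\de$ as tolerance. Thus there is $N$ such that, for $\de\le\frac12$ and $|h_0|\le\de^N$, some move satisfies \eqref{m1} and
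\begin{equation}\label{step}
\Pb(A^c)\le\de^{-N}|h_0|,\qquad\E\big[|h_\sigma|^\theta;A\big]\le(\de|h_0|)^\theta .
\end{equation}
If $h_0=0$, this is the empty move.

Let $|x-x_0|\le r_0$ and $\de_k:=2^{-k-1}\min(r_0,T,1)$, for $k\ge0$. We perform these moves one after another, with tolerances $\de_0,\de_1,\dots$. Let $h^{(k)}$ be the difference after $k$ moves. We give up if a move is lost or if $|h^{(k)}|>\de_k^N$. Let $A_k$ be the event that the first $k$ moves are performed and not lost. By \eqref{step},
\[
\E\big[|h^{(k)}|^\theta;A_k\big]\le(\de_0\cdots\de_{k-1})^\theta\,|x-\tx|^\theta,
\]
and therefore
\[
\Pb(A_k\setminus A_{k+1})\le\E\big[1\wedge\de_k^{-N}|h^{(k)}|;A_k\big]\le\big(\de_k^{-N}\de_0\cdots\de_{k-1}\big)^\theta\,|x-\tx|^\theta .
\]
The right-hand side is summable, because $\de_0\cdots\de_{k-1}\le2^{-k(k+1)/2}$. So $\bigcap_kA_k$ has probability at least $1-C|x-\tx|^\theta$.

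The procedure ends at a stopping time $\sigma_\infty\le\sum_k\de_k\le T$, and both processes stay in $K$ during all the moves. After $\sigma_\infty$ we use the synchronous coupling. On $\bigcap_kA_k$ we have $h^{(k)}\to0$, hence $h_{\sigma_\infty}=0$ by continuity. This proves \eqref{Ctheta}.
\end{proof}

\section{Necessity of the rank-one condition}\label{nec}

We first show that, under any coupling, large excursions of $h$ force a large probability of failure.

\begin{lemma}\label{sub}
Fix a ball $Q$ and $T>0$. For a co-adapted coupling started in $Q\times Q$ and for $\rho\in(0,1]$, let
\[
\mathbf p:=\Pb(\tau>T\wedge\tau_Q),\qquad\sigma:=\tau\wedge\tau_Q\wedge T\wedge\inf\{t:|h_t|\ge\rho\}.
\]
Then $|h_0|\le C\mathbf p$, and $\E|h_\sigma|^p\le C\rho^{p-1}\mathbf p$ for every $p\in(0,1)$. The constant depends only on $Q$, $T$ and $b$.
\end{lemma}

\begin{proof}
Let $L$ be the Lipschitz constant of $b$ on $Q$, and $\sigma_0:=\tau\wedge\tau_Q\wedge T$. Up to $\sigma_0$, the drift of $h$ is at most $L|h|$. Since the norm is convex, $e^{Lt}|h_t|$ stopped at $\sigma_0$ is a bounded submartingale. Moreover, $h_{\sigma_0}=0$ outside an event of probability $\mathbf p$. Hence $|h_0|$ and $\E|h_\sigma|$ are at most $C\mathbf p$. If $|h_\sigma|\ge\rho$, then $|h_\sigma|^p\le\rho^{p-1}|h_\sigma|$. Otherwise $\sigma=\sigma_0$, and this event contributes at most $\rho^p\mathbf p$.
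\end{proof}

Given a smooth $k\times n$ matrix $\pi(x)$, we define the matrices
\[
N_j:=V_j\pi+\pi\,DV_j\quad(1\le j\le d),\qquad N_0:=\cL\pi+\pi\,Db+\sum_j(V_j\pi)\,DV_j .
\]
For $z\in\R^n$, let $\cN z$ be the $k\times d$ matrix with columns $N_1z,\dots,N_dz$. As we will see, $\cN h$ and $N_0h$ are the linear parts of the noise and of the drift of $\pi(X)h$.

\begin{lemma}\label{algebra}
Assume that $\cS(x)\ne\R^n$ on a nonempty open set $\Omega$. There are a ball $Q$ with $\overline Q\subset\Omega$, a smooth $k\times n$ matrix $\pi$ of rank $k\ge1$ defined near $\overline Q$, and constants $C>0$, $\kappa\in(0,1)$, such that on $\overline Q$
\begin{gather}
\pi V_j=0,\qquad\pi[V_i,V_j]=0\qquad(1\le i,j\le d),\label{a1}\\
|N_0z|\le C|\cN z|,\qquad\|\cN z\|^2\le(1-\kappa)|\cN z|^2\qquad\text{for all }z\in\ker\pi.\label{a2}
\end{gather}
\end{lemma}

\begin{proof}
Ranks are lower semicontinuous. After shrinking $\Omega$, we may thus assume that $\cS(x)$ has constant dimension $n-k$ and a frame made of elements of $\cS$. Every smooth section of this bundle with compact support in $\Omega$ then belongs to $\cS$. Shrinking again, we choose a smooth $\pi$ with $\ker\pi(x)=\cS(x)$, and we assume that the restriction of $\cN$ to $\ker\pi$ has constant rank. Clearly \eqref{a1} holds. If $\pi Z=0$, differentiation along $V_j$ gives
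\begin{equation}\label{NZ}
N_jZ=-\pi[V_j,Z].
\end{equation}

\emph{First inequality.} Let $z\in\ker\pi(x)\cap\ker\cN(x)$. We extend it to a compactly supported smooth section $Z$ of the bundle $\ker\pi\cap\ker\cN$. By \eqref{NZ}, all the $[V_j,Z]$ belong to $\cS$. So $\cD Z\in\cS$, by (R1). We use, in this order, $\cL(\pi Z)=0$, $V_j(\pi[V_j,Z])=0$ and \eqref{ident}:
\[
N_0Z=\pi(Db\,Z-\cL Z)-\sum_j(V_j\pi)[V_j,Z]=\pi\Big(Db\,Z-\cL Z+\sum_jD[V_j,Z]\,V_j\Big)=-\pi\,\cD Z=0 .
\]
Thus $N_0$ vanishes on $\ker\pi\cap\ker\cN$. Since the rank is constant, the first inequality holds uniformly on compact subsets of $\Omega$.

\emph{Second inequality.} The spaces $\cN(x)\ker\pi(x)$ form a smooth bundle. A matrix $G\ne0$ satisfies $\|G\|=|G|$ only if it has rank one. By compactness, it is therefore enough to find one point of $\Omega$ at which this bundle contains no matrix of rank one, and to take for $Q$ a small ball around it.

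Suppose there is no such point. In the chosen frame, $x\mapsto\cN(x)|_{\ker\pi(x)}$ is a smooth map into the semialgebraic set $\Sigma$ of linear maps $\Lambda:\R^{n-k}\to\R^{k\times d}$ whose range contains a matrix of rank one. We use two standard facts \cite{BCR}. First, a semialgebraic family of nonempty sets has a semialgebraic selection. Second, the domain of a semialgebraic map has a finite partition into analytic submanifolds, on each of which the map is analytic. We apply them to select, for $\Lambda\in\Sigma$, vectors $z,u,c$ with $\Lambda z=u\otimes c\ne0$.

The preimages of the pieces of $\Sigma$ are finitely many locally closed sets which cover $\Omega$. So one of them contains a ball. On this ball we obtain a smooth section $Z$ of $\ker\pi$ and smooth $u,c$ such that $\cN Z=u\otimes c\ne0$. Choose a smooth $U$ with $\pi U=-u$, and a cutoff $\chi\not\equiv0$ supported in the ball. By \eqref{NZ}, the fields $[V_j,\chi Z]-c_j\chi U$ are compactly supported sections of $\ker\pi$, so they belong to $\cS$. Rule (R2) gives $[V_j,\chi Z]\in\cS$ for all $j$, that is, $\chi\,\cN Z=0$. This is a contradiction.
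\end{proof}

Theorem \ref{main}(ii) is a consequence of the next estimate, applied with $\tx=x+\vep e$, where $\pi(x)e\ne0$ and $\vep\to0$.

\begin{proposition}\label{lower}
Let $Q,\pi,\kappa$ be as in Lemma \ref{algebra}, and choose $p\in(0,1)$ with $(2-p)(1-\kappa)<1$. For every $T>0$ there is $c>0$ such that
\[
p_{Q,T}(x,\tx)\ge c\,|\pi(x)(\tx-x)|^{(1+p)/2}\qquad\text{for all }x,\tx\in Q .
\]
\end{proposition}

\begin{proof}
Take any co-adapted coupling, and let $\rho,\sigma,\mathbf p$ be as in Lemma \ref{sub}. We work on $[0,\sigma)$, where $|h|\le\rho$. Functions are evaluated at $X$ unless another argument is shown. Constants do not depend on the coupling or on $\rho$. The \emph{rate} of a vector martingale is the trace of the time derivative of its quadratic variation.

\medskip
\emph{Step 1: the coupling is almost synchronous.} We have
\[
dh=\big(b(\tX)-b\big)\,dt+\big(V(\tX)-V\big)\,d\tW+V\,d(\tW-W).
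\]
The last term has covariance $\Theta:=V(2I-\cC-\cC^T)V^T\ge0$. Let $q:=\tr\Theta$. Since $\|\cC\|\le1$,
\begin{equation}\label{q}
|(\cC-I)V^T|^2\le2|V|^2-2\tr(V\cC V^T)=q .
\end{equation}
The drift of $|h|^2$ is at least $q/2-C|h|^2$. Hence $w:=\rho^2+q$ satisfies
\begin{equation}\label{w}
\E\int_0^\sigma w\,dt\le C\rho^2 .
\end{equation}

\emph{Step 2: the equation for $\zeta:=\pi(X)h$.} By It\^o's formula and $\pi V=0$,
\begin{align*}
d\zeta={}&(\cL\pi)h\,dt+\sum_j(V_j\pi)h\,dW^j+\pi\big(b(\tX)-b\big)\,dt+\pi\big(V(\tX)-V\big)\,d\tW\\
&+\sum_{i,j}\cC_{ij}\,(V_j\pi)\big(V_i(\tX)-V_i\big)\,dt+\sum_{i,j}(\cC-I)_{ij}\,(V_j\pi)V_i\,dt .
\end{align*}
Let $\partial_h\pi$ be the derivative of $\pi$ in the direction $h$. From $\pi V_j=0$ we get $\pi\,DV_j\,h=-(\partial_h\pi)V_j$, so
\[
\pi\big(V(\tX)-V\big)\,d\tW=\sum_j\pi\,DV_j\,h\,dW^j-(\partial_h\pi)\,V\,d(\tW-W)+O(|h|^2)\,d\tW .
\]
The last two terms have rate at most $C\rho^2w$. By \eqref{q}, the first double sum equals
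\[
\sum_j(V_j\pi)\,DV_j\,h+O(|h|^2+|h|\sqrt q).
\]
In the second double sum, $(V_j\pi)V_i=-\pi\,DV_i\,V_j$ is symmetric in $i,j$, by \eqref{a1}. So $\cC-I$ may be replaced by its symmetric part. The sum is then a bounded linear function of $\Theta$, hence $O(q)$.

We have shown that $d\zeta$ equals $(\cN h)\,dW+N_0h\,dt$, up to a drift $O(w)$ and a martingale of rate $O(\rho^2w)$. Let $z$ be the orthogonal projection of $h$ on $\ker\pi$, and $G:=\cN z$. Then $|h-z|\le C|\zeta|$, and the first inequality in \eqref{a2} gives
\begin{equation}\label{zeta}
d\zeta=G\,dW+dR+f\,dt,\qquad|f|\le C(|G|+|\zeta|+w),
\end{equation}
where $R$ is a martingale of rate $g^2\le C(|\zeta|^2+\rho^2w)$.

\medskip
\emph{Step 3: a submartingale.} Let $s:=(\rho^4+|\zeta|^2)^{1/2}$ and $\psi(\zeta):=s^p$. Then
\[
|\nabla\psi|\le s^{p-1},\qquad D^2\psi=p\,s^{p-2}\big(I-(2-p)s^{-2}\zeta\otimes\zeta\big).
\]
By the second inequality in \eqref{a2} and the choice of $p$,
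\[
\tr(G^TD^2\psi\,G)\ge p\,s^{p-2}\big(|G|^2-(2-p)\|G\|^2\big)\ge c\,s^{p-2}|G|^2 .
\]
By \eqref{zeta} and the Kunita-Watanabe inequality, the drift of $\psi(\zeta)$ is at least
\[
c\,s^{p-2}|G|^2-Cs^{p-2}(g|G|+g^2)-Cs^{p-1}(|G|+|\zeta|+w)\ \ge\ -C\psi(\zeta)-C\rho^{2p-2}w .
\]
Here we used Young's inequality and $s\ge|\zeta|\vee\rho^2$. We multiply by $e^{Ct}$ and integrate up to $\sigma$. With \eqref{w} and Lemma \ref{sub}, we obtain
\[
|\zeta_0|^p\le C\,\E\psi(\zeta_\sigma)+C\rho^{2p}\le C\rho^{2p}+C\,\E|h_\sigma|^p\le C\rho^{2p}+C\rho^{p-1}\mathbf p .
\]
We may assume $\zeta_0\ne0$. Choosing $\rho^2=c_0|\zeta_0|$ with $c_0$ small gives $\mathbf p\ge c|\zeta_0|^{(1+p)/2}$.
\end{proof}

The set $\{x:\cS(x)=\R^n\}$ is open. By (i) and (ii), every nonempty open set contains a ball on which the two conditions in the last sentence of Theorem \ref{main} both hold or both fail. This completes the proof of the theorem.

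With two noises, the best exponent can be arbitrarily small.

\begin{proposition}\label{two}
Let $k\ge2$, $v\in\mathbb C=\R^2$, $y\in\mathbb C^k$, and
\[
\cL=\tfrac12\Delta_v+H(v)\cdot\nabla_y,\qquad H(v):=(v,v^2,\dots,v^k).
\]
Then $\cL$ satisfies H\"ormander's condition everywhere, but for $\theta>1/k$ it has the $\theta$-coupling property nowhere.
\end{proposition}

\begin{proof}
The brackets include $(0,H^{(l)}(v))$ and $(0,\mathrm iH^{(l)}(v))$ for $1\le l\le k$, and the vectors $H^{(l)}(v)$ form a complex basis of $\mathbb C^k$. This gives H\"ormander's condition. For a co-adapted coupling, set
\[
\zeta:=\sum_{l=1}^k\binom kl(-v)^{k-l}(\tilde y_l-y_l).
\]
This expression is holomorphic in $v$, and $y,\tilde y$ have finite variation. By the binomial formula,
\[
d\zeta=g\,dv+(\tilde v-v)^k\,dt
\]
for some complex process $g$. For every $p\in(0,1)$, the function $\psi(\zeta)=(\rho^{2k}+|\zeta|^2)^{p/2}$ is subharmonic on $\mathbb C$, and $|\nabla\psi|\le\rho^{k(p-1)}$. So, before the time $\sigma$ of Lemma \ref{sub}, the drift of $\psi(\zeta)$ is at least $-\rho^{kp}$. It follows that
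\[
|\zeta_0|^p\le C\rho^{kp}+C\rho^{p-1}\mathbf p .
\]
Let the starting points differ by $\vep$ in the coordinate $y_k$ only, and take $\rho^k=c_0\vep$ with $c_0$ small. Then $\mathbf p\ge c\,\vep^{p+(1-p)/k}$. The exponent is smaller than $\theta$ if $p$ is small.
\end{proof}

\section{Long-time decay}\label{final}

We now combine the local coupling with the Lyapunov function. The weighted distance used below is that of Hairer and Mattingly \cite{HM11}.

\begin{proof}[Proof of Theorem \ref{long}]
By \eqref{lyap}, solutions do not explode. Put $\Psi(x,\tx):=\vfi(x)+\vfi(\tx)$ and $k_1:=2k_0/\omega_0$. Under any coupling,
\begin{equation}\label{Psi}
\E\Psi(X_t,\tX_t)\le e^{-\omega_0t}\Psi(x,\tx)+k_1 .
\end{equation}
By Section \ref{suff}, $x_*$ has an open neighborhood $\cU$ from which any two copies can be made to meet by time $1$, with probability at least $\frac12$. The functions $x\mapsto P_t(x,\cU)$ are lower semicontinuous. By accessibility and compactness, there are $\alpha\in(0,1)$ and times $t_1,\dots,t_l$ such that every point of $\{\Psi\le4k_1\}$ satisfies $P_{t_i}(x,\cU)P_{t_i}(\tx,\cU)\ge2\alpha$ for some $i$.

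Fix $t_*\ge1+\max_it_i$ with $e^{-\omega_0t_*}\le\frac12$. We define a coupling on $[0,t_*]$. If $x\ne\tx$ and $\Psi\le4k_1$, we use independent noises up to time $t_i$, for the first admissible $i$. If both copies are then in $\cU$, we continue with the local coupling. In all other cases, and at all other times, we use the synchronous coupling.

Let $\beta:=2k_1/\alpha$ and $\varrho(x,\tx):=(\beta+\Psi(x,\tx))\mathbf 1_{\{x\ne\tx\}}$. For $x\ne\tx$, \eqref{Psi} gives
\[
\E\varrho(X_{t_*},\tX_{t_*})\le
\begin{cases}
(1-\alpha)\beta+\frac12\Psi+k_1=(1-\frac\alpha2)\beta+\frac12\Psi&\text{if }\Psi\le4k_1,\\[2pt]
\beta+\frac34\Psi&\text{if }\Psi>4k_1 .
\end{cases}
\]
In both cases this is at most $\gamma\varrho(x,\tx)$, for a fixed $\gamma<1$. We repeat the coupling on consecutive intervals of length $t_*$, and use \eqref{Psi} at intermediate times. This proves \eqref{decay}.

For the last assertions, it is enough by compactness to consider $x,\tx$ close to a point where the relevant module has full rank. We first run the local coupling of Section \ref{suff}, with $T=1$. At its final time $\sigma_\infty\le1$, the two copies lie in a fixed bounded set, and they differ with probability at most $C|x-\tx|^\theta$. On that event we start the coupling of \eqref{decay}.
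\end{proof}

To deduce \eqref{TV}, let $|u_0|\le\vfi$ and $u(t,x):=\int u_0\,dP_t(x,\cdot)$. By \eqref{decay},
\[
|u(t,x)-u(t,\tx)|\le Ke^{-\omega t}\big(\vfi(x)+\vfi(\tx)\big).
\]
We integrate this against the product of the positive and negative parts of $m_1(0)-m_2(0)$, divide by their common mass, and take the supremum over $u_0$.

\subsection{Examples}\label{examples}

We begin with a criterion for additive noise of any dimension.

\begin{lemma}\label{flag}
Let $V_1,\dots,V_d$ be constant, and let $E_0$ be their span. Suppose that there are subspaces $E_0\subset E_1\subset\dots\subset E_k=\R^n$ such that $E_{l+1}=E_l+DV_0(x)E_l$ for all $l<k$ and all $x$ in a ball $Q$. Then $\cS_0(x)=\R^n$ on $Q$.
\end{lemma}

\begin{proof}
We show by induction that $\chi e\in\cS_0$ for all $\chi\in C_c^\infty(Q)$ and $e\in E_l$. This is clear for $l=0$. If it holds for $l$, then $[V_j,\chi e]=(V_j\chi)e\in\cS_0$, so (R1) applies. The field $\cD(\chi e)$ differs from $-\chi\,DV_0\,e$ by a compactly supported multiple of $e$. Hence $\chi\,DV_0\,e\in\cS_0$. The map $(e,e')\mapsto e+DV_0(x)e'$ from $E_l\times E_l$ onto $E_{l+1}$ has a smooth right inverse, which gives the claim for $l+1$.
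\end{proof}

Thus the Lipschitz coupling property holds at every point in the following cases.
\begin{itemize}
\item The operator \eqref{kin} with $D_vH$ surjective. Here $k=1$.
\item The operator \eqref{kin} with any smooth $B$ and $H=H_1v+H_2y$, where the columns of the matrices $H_2^lH_1$, $l\ge0$, span $\R^{n-d}$. This is the full H\"ormander condition discussed in \cite[Remark 2.1]{FP}. Every point is accessible, by Kalman's controllability criterion and the Stroock-Varadhan support theorem. So Theorem \ref{long} requires only a Lyapunov function.
\item Chains $x=(x_0,\dots,x_k)$ with nondegenerate additive noise in the block $x_0$, and $dx_l=b_l(x_{l-1},\dots,x_k)\,dt$ for $l\ge1$, with $D_{x_{l-1}}b_l$ surjective.
\item Nearest-neighbor chains of oscillators with Langevin baths at the ends, when the Hessians of the interaction potentials are invertible. The spaces $E_l$ acquire positions and momenta alternately, from the ends inwards.
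\end{itemize}

We end with the precise form of the second assertion of Corollary \ref{scalar}. Let $\mathbb G$ be the simply connected free nilpotent Lie group, of any step, with generators $e_0,e_1$. Let
\begin{equation}\label{sign}
dg_t=g_t\,e_0\,dt+g_t\,e_1\circ dW_t,
\end{equation}
where $W$ is a real Brownian motion. The element $g_0^{-1}g_t$ encodes all iterated Stratonovich integrals of $(t,W_t)$ up to the given step. Let $\mathbb H$ be the normal subgroup on which the time coordinate vanishes. Two solutions can meet only if $g_0^{-1}\tilde g_0\in\mathbb H$.

\begin{corollary}
If $g_0^{-1}\tilde g_0\in\mathbb H$, there is a co-adapted coupling of the corresponding solutions of \eqref{sign} which meets almost surely in finite time.
\end{corollary}

\begin{proof}
For solutions started in $\mathbb H\cong\R^n$, the process $X_t:=\exp(-te_0)g_t$ stays in $\mathbb H$. It solves \eqref{SDE} with $V_1(x)=xe_1$ and $V_0(x)=xe_0-e_0x$. Left- and right-invariant fields commute, and the Lie algebra of $\mathbb H$ is the ideal generated by $e_1$. So H\"ormander's condition holds, with $d=1$. By Theorem \ref{main}(i), the identity and any sufficiently close point of $\mathbb H$ can be coupled by time $1$, with probability at least $\frac12$.

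Equation \eqref{sign} is invariant under left translations. It is also invariant under the dilations $e_0\mapsto\lambda^2e_0$, $e_1\mapsto\lambda e_1$, combined with Brownian scaling. Hence, from any admissible pair, some coupling succeeds within a finite time with probability at least $\frac12$. If it fails, the new pair is still admissible, and we repeat the attempt. Almost surely, one of the attempts succeeds.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of \eqref{ident}]
Write $\nabla_UZ:=DZ\,U$ and $Z_j:=[V_j,Z]$. Then
\[
Db\,Z-\cL Z=-[V_0,Z]+\frac12\sum_j\big(\nabla_Z\nabla_{V_j}V_j-\nabla_{V_j}\nabla_{V_j}Z\big).
\]
Since $\nabla_Z\nabla_{V_j}=\nabla_{V_j}\nabla_Z-\nabla_{Z_j}$, the $j$-th term of the sum is $-\nabla_{V_j}Z_j-\nabla_{Z_j}V_j$. Adding $\sum_j\nabla_{V_j}Z_j$, we get $-[V_0,Z]+\frac12\sum_j[V_j,Z_j]=-\cD Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lin}]
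The difference solves
\[
dh=\big(b(\tX)-b(X)\big)\,ds+\big(V(\tX)e^{\lambda J}-V(X)\big)\,dW .
\]
Its coefficients are bounded by $C(|h|+|\lambda|)$, and $|h_0|\le C\vep/t$. The Burkholder-Davis-Gundy and Gronwall inequalities give the bound on $h$. Let $\eta$ solve the linear equation
\[
d\eta=Db(X)\,\eta\,ds+\sum_jDV_j(X)\,\eta\,dW^j+V(X)J\,dW,\qquad\eta_0=Z(x').
\]
The process $E':=h-r-\lambda\eta$ starts at zero. By Taylor's formula, its drift and diffusion coefficients are bounded by $C(|E'|+|r|+|h|^2+\lambda^2)$. Since $(\vep/t)^2\le\vep$, the same inequalities give $\|\sup|E'_s|\|_{L^2}\le C\vep\sqrt t$.

Next, $\eta-\Pi$ starts at zero. Put
\[
\vartheta_s:=|\eta_s-Z(X_s)|+|W_s|+|X_s-x'|,\qquad\text{so that}\quad\|\vartheta_s\|_{L^2}\le C\sqrt s .
\]
By It\^o's formula, the coefficient of $dW^j$ in $d(\eta-\Pi)$ is
\[
DV_j\,\eta-DZ\,V_j+[V_j,Z]+O(|W|)=DV_j\,(\eta-Z)+O(|W|)=O(\vartheta),
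\]
because the two terms $VJ\,dW$ cancel. So the martingale part $M$ of $\eta-\Pi$ satisfies $\|\sup|M_s|\|_{L^2}\le Ct$. The drift of $\eta-\Pi$ is
\[
Db\,\eta-\cL Z+\sum_jD[V_j,Z]\,V_j-\sum_{i,j}J_{ij}\,DV_i\,V_j+O(|W|).
\]
By \eqref{ident} and the skew-symmetry of $J$, this equals $F(x')+O(\vartheta)$. Hence
\[
\eta_s=\Pi_s+sF(x')+M_s+R_s,\qquad\big\|\sup|R_s|\big\|_{L^2}\le Ct^{3/2}.
\]
We obtain \eqref{expansion} with $E:=E'+\lambda R$.
\end{proof}

\end{document}
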